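\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\iocp}{iocp}
\newcommand{\cl}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\cli}{\textsc{Maximum Clique}\xspace}
\newcommand{\mis}{\textsc{Maximum Independent Set}\xspace}

\title{A Short Proof of the EPTAS for Max Clique\\ on Disks and Unit Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Bonnet, Bousquet, Charbit, and Thomass\'e [FOCS '18] proved that \cli has a randomized EPTAS on disk graphs and unit ball graphs.
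At its core is an approximation scheme for the independence number of graphs in which any two disjoint odd cycles are joined by an edge.
We derive this scheme from one short lemma and one random loop.
The proof needs no VC-dimension, no decomposition of the surroundings of an odd cycle, and no packing of short cycles.
It also lowers the running time from $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$ to $2^{\tilde O(1/\varepsilon^2)}n^{O(1)}$.
We then obtain the required property of disks and of unit balls from a single topological lemma, so that the whole proof is self-contained.
\end{abstract}

\section{Introduction}

A \emph{disk graph} records which pairs intersect in a finite family of closed disks in the plane.
A \emph{unit ball graph} does the same for balls of equal radius in $\R^3$.
The best general algorithms for \cli on these two classes work in the complement graph, where they look for an independent set.
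They exploit its small \emph{induced odd cycle packing number} $\iocp$, the largest number of vertex-disjoint odd cycles no two of which are joined by an edge.
The purpose of this paper is to show how little is needed to turn that property into an approximation scheme.

\paragraph*{Previous results.}
Clark \emph{et al.}~\cite{CCJ} solved \cli on unit disk graphs in polynomial time.
For disks of arbitrary radii, Bonnet \emph{et al.}~\cite{BGKRS} proved that the complement has $\iocp\leqslant 1$, and deduced a quasi-polynomial approximation scheme.
Bonamy \emph{et al.}~\cite{BBBCT} established the same bound for unit balls.
They also introduced the class $\cl(d,\beta,i)$ of graphs $G$ with $\iocp(G)\leqslant i$ and $\alpha(G)\geqslant\beta|V(G)|$ whose neighborhoods have VC-dimension at most $d$.
Their main theorem is a randomized $(1-\varepsilon)$-approximation in time $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$ for \mis on $\cl(d,\beta,1)$, and hence for \cli on disk graphs and unit ball graphs.
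It extends to every fixed $i$; see also the journal version~\cite{JACM}.

Dvo\v{r}\'ak and Pek\'arek~\cite{DP} removed the hypothesis on the VC-dimension and reached additive error $\varepsilon n$ in time $O_{i,\varepsilon}(n^{i+4})$.
Theirs is the simplest proof that we know of.
For large odd girth, it streamlines the argument of~\cite{BBBCT}: delete a layer around a shortest odd cycle and a wedge across it, then $2$-color the part near the cycle.
For the general case, it takes a maximal packing of short odd cycles, derives three possible outcomes by double counting, and recurses on a random one.
More recent algorithms, exact~\cite{KM} or approximate~\cite{Gao}, concern disks with few distinct radii.

\paragraph*{Our results.}
We give a short proof of the following strengthening of the main theorem of~\cite{BBBCT}.

\begin{restatable}{theorem}{eptas}\label{thm:eptas}
Let $i\geqslant 1$ and $0<\varepsilon<1$.
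Given an $n$-vertex graph $G$ with $\iocp(G)\leqslant i$, a randomized algorithm finds an independent set of size at least $\alpha(G)-\varepsilon n$ in time $2^{\tilde O(i^2/\varepsilon^2)}n^{O(1)}$.
\end{restatable}

Replacing $\varepsilon$ by $\beta\varepsilon$ gives, for constant $\beta$ and $i$ and whatever $d$ is, a $(1-\varepsilon)$-approximation on $\cl(d,\beta,i)$ in time $2^{\tilde O(1/\varepsilon^2)}n^{O(1)}$.
The exponent of $n$ does not depend on $i$.

We then reprove the two geometric theorems of~\cite{BGKRS,BBBCT} from a common lemma, and draw the conclusion for cliques.

\begin{restatable}{theorem}{forbidden}\label{thm:forbidden}
Every disk graph and every unit ball graph $G$ satisfies $\iocp(\overline G)\leqslant 1$.
\end{restatable}

\begin{restatable}{theorem}{clique}\label{thm:clique}
On disk graphs and unit ball graphs, \cli has a randomized $(1-\varepsilon)$-approximation in time $2^{\tilde O(1/\varepsilon^2)}n^{O(1)}$.
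The algorithm needs only the graph.
\end{restatable}

We now outline the arguments and say where their ingredients come from.

\paragraph*{EPTAS for \mis.}
As in~\cite{BBBCT}, we make the graph bipartite by deleting vertices, and we distinguish whether a shortest odd cycle $C$ is short or long.
The long case takes most of the work in~\cite{BBBCT}.
Our main observation is that $N[C]$ is covered by two balls of radius about $|C|/4$, and that these balls remain bipartite up to radius about $|C|/2$.
Deleting their two boundaries, at any radius in between, destroys every odd cycle that meets $N[C]$.
Cutting along boundaries of balls is a known way to treat graphs of large odd girth~\cite{GKL,HR}, where it loses a logarithmic factor.
Here two balls suffice and there is no such loss.

The short case is trivial when all degrees are small.
So we consider the set of vertices of large degree: either we can afford to discard it, or a random member of it has a fair chance of being in the optimum.
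Drawing a vertex of large degree and deleting its neighbors is one of the three moves of~\cite{DP}, and deterministic forms of it appear in~\cite{KW,BGKRS}.
We show that this move alone is enough.

\paragraph*{Two odd cycles in the complement.}
The proof of~\cite{BBBCT} for unit balls rests on the fact that two antipodal closed curves on the sphere meet.
We keep their curves, and finish with a computation adapted from Swanepoel's proof~\cite{Swa} of Dol'nikov's theorem~\cite{Dol} on odd cycles in diameter graphs.
We observe that the same topological fact, in homogeneous coordinates, also handles disks.
It replaces the general position and crossing counts of~\cite{BGKRS}, from which we keep only a triangle inequality.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:eptas} is the entire proof of Theorem~\ref{thm:eptas}, and Section~\ref{sec:geometry} proves Theorems~\ref{thm:forbidden} and~\ref{thm:clique}.
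Section~\ref{sec:remarks}, on which nothing else depends, answers two questions of~\cite{BBBCT}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graph notations.}
We write $\overline G$, $\alpha(G)$, and $\omega(G)$ for the complement, independence number, and clique number of $G$.
For a vertex, vertex set, or cycle $X$, the set $N[X]$ consists of the vertices at distance at most $1$ from $X$, and $N(X)$ of those at distance exactly $1$.
An \emph{odd cycle transversal} is a vertex set meeting all odd cycles.
A closed walk of odd length contains an odd cycle of at most that length.
We use two classical polynomial-time subroutines: finding a shortest odd cycle, and finding a maximum independent set of a bipartite graph.

\paragraph*{Geometric notations.}
Disks and balls are closed and have positive radius.
We write $\|\cdot\|$ for the Euclidean norm and $S^m$ for the unit sphere of $\R^{m+1}$.
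A map $f$ is \emph{odd} if $f(-x)=-f(x)$ for all $x$.
The Borsuk--Ulam theorem~\cite{Mat} states that every odd continuous map $S^m\to\R^m$ has a zero.

\paragraph*{Approximation schemes.}
An EPTAS finds a solution of at least $1-\varepsilon$ times the optimum size in time $f(\varepsilon)n^{O(1)}$.
Our randomized algorithms always return a feasible solution, which has the stated size with probability at least $1-10^{-10}$.
The notation $\tilde O(x)$ hides factors polylogarithmic in $x$.

\section{EPTAS for \mis}\label{sec:eptas}

We first deal with graphs of small maximum degree.

\begin{lemma}\label{lem:oct}
Let $k\geqslant1$ be an integer, and let $F$ be a graph with at most $n$ vertices and maximum degree at most $n/(2k^2)$.
One can find in polynomial time an odd cycle transversal of $F$ of size at most $\iocp(F)\cdot 2n/k$.
\end{lemma}

\begin{proof}
If $F$ is bipartite, take the empty set.
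Otherwise let $C$ be a shortest odd cycle, of length $2\ell+1$.
Since $\iocp(F-N[C])<\iocp(F)$, the odd cycles avoiding $N[C]$ are handled by recursion on $F-N[C]$.
(When $\iocp(F)=1$, there are none.)
It remains to find at most $2n/k$ vertices that hit every odd cycle meeting $N[C]$.

If $\ell<2k$, take $N[C]$ itself.
Each of its vertices has a neighbor on $C$, so its size is at most $4k\cdot n/(2k^2)=2n/k$.

If $\ell\geqslant 2k$, let $u$ and $v$ split $C$ into paths of lengths $\ell$ and $\ell+1$.
For each of the $k$ integers $r$ with $\ell-k+1\leqslant r\leqslant\ell$, let
\[
T_r:=\{x\in V(F) : \operatorname{dist}_F(u,x)=r \text{ or } \operatorname{dist}_F(v,x)=r\}.
\]
No vertex is in more than two of these sets, so the smallest one has size at most $2n/k$.
We check that an odd cycle $D$ meeting $N[C]$ meets all of them.

Some vertex of $D$ is within distance $\lceil\ell/2\rceil+1\leqslant\ell-k+1$ of $u$ or $v$, say of $u$.
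Along an edge, the distance to $u$ changes by at most one.
As $D$ is odd, one of its edges must have both ends at the same distance $s$ from $u$.
This gives a closed walk of length $2s+1$, so $s\geqslant\ell$.
Hence the distance to $u$ takes on $D$ every value from $\ell-k+1$ to $\ell$.
\end{proof}

\eptas*

\begin{proof}
Set $k:=\lceil(2i+1)/\varepsilon\rceil$ and consider Algorithm~\ref{alg}.
Each draw removes more than $n/(2k^2)$ vertices.
Thus a run makes fewer than $2k^2$ draws, and it takes polynomial time.

\begin{algorithm}[ht]
\caption{One run of the approximation scheme}\label{alg}
\begin{algorithmic}[1]
\State $F\gets G$
\Loop
  \State $H\gets$ the set of vertices of degree more than $n/(2k^2)$ in $F$
  \State $T\gets$ the odd cycle transversal of $F-H$ given by Lemma~\ref{lem:oct}
  \State record a maximum independent set of the bipartite graph $F-H-T$
  \State \textbf{if} $H=\emptyset$ \textbf{then} stop
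  \State draw $v\in H$ uniformly at random, and set $F\gets F-N(v)$
\EndLoop
\end{algorithmic}
\end{algorithm}

Fix a maximum independent set $I$ of $G$.
Consider an iteration that starts with $I\subseteq V(F)$, as the first one does.
\begin{itemize}
\item If $|I\cap H|\leqslant n/k$, the run succeeds: the recorded set has size at least
\[
|I\setminus(H\cup T)|\geqslant|I|-n/k-2in/k\geqslant\alpha(G)-\varepsilon n.
\]
\item Otherwise $v\in I$ with probability $|I\cap H|/|H|>1/k$.
In that event $N(v)$ avoids $I$, so the next iteration also starts with $I\subseteq V(F)$.
\end{itemize}
A run therefore succeeds with probability at least $k^{-2k^2}$.
We return the largest set recorded in $25k^{2k^2}$ independent runs.
They all fail with probability at most $e^{-25}<10^{-10}$.
\end{proof}

\section{Disks and unit balls}\label{sec:geometry}

The next lemma is an algebraic form of the fact that two antipodal closed curves on $S^2$ meet.
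In its statement, consecutive terms may be named in either order.

\begin{lemma}\label{lem:curves}
Let $a_1,\dots,a_p$ and $b_1,\dots,b_q$ be cyclic sequences in $\R^3$, with $p$ and $q$ odd.
There are consecutive terms $a,a'$ of the first, consecutive terms $b,b'$ of the second, and reals $s,s',t,t'\geqslant0$, not all zero, such that $sa-s'a'=tb-t'b'$.
\end{lemma}

\begin{proof}
Consider the closed polygon $a_1,-a_2,\dots,a_p,-a_1,a_2,\dots,-a_p$, whose signs alternate all the way round because $p$ is odd.
Its second half is the negative of its first half, so it is traced by an odd continuous map $f:S^1\to\R^3$.
Define $g$ likewise from $b_1,\dots,b_q$.
Write the points of $S^3$ as $(\lambda\xi,\mu\eta)$ with $\xi,\eta\in S^1$, $\lambda,\mu\geqslant0$, and $\lambda^2+\mu^2=1$.
The map $(\lambda\xi,\mu\eta)\mapsto\lambda f(\xi)-\mu g(\eta)$ is odd and continuous, so it has a zero by the Borsuk--Ulam theorem.
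Since $f(\xi)$ lies on a segment $[a,-a']$ and $g(\eta)$ on a segment $[b,-b']$, this zero is the desired relation.
\end{proof}

For unit balls we also need a strict variant of~\cite[Lemma~3]{Swa}.

\begin{lemma}\label{lem:cone}
Let $x'$ and $x''$ be at distance more than $1$ from $x$, and let $z$ be within distance $1$ of all three points.
Let $u=s(x'-x)+s'(x''-x)$, where $s,s'\geqslant0$ are not both zero.
Then $u\neq0$, and $x+u/\|u\|$ is at distance less than $1$ from $z$.
\end{lemma}

\begin{proof}
Take $x$ as the origin.
The condition ``$w\neq0$ and $w/\|w\|$ is at distance less than $1$ from $z$'' is equivalent to $2\langle z,w\rangle>\|z\|^2\|w\|$, so it is preserved by sums and positive multiples.
It holds for $w=x'$, because $x'/\|x'\|$ lies strictly between the points $0$ and $x'$ of the ball of radius $1$ around $z$.
The same goes for $x''$, and hence for $u$.
\end{proof}

\forbidden*

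\begin{proof}
Suppose that $\overline G$ has two disjoint odd cycles with no edge between them.
Let $x_1,\dots,x_p$ and $y_1,\dots,y_q$ be the corresponding centers, in cyclic order.
Objects that are consecutive on a cycle are disjoint, while objects from different cycles intersect.

\emph{Disks.}
Apply Lemma~\ref{lem:curves} to the vectors $(x_h,1)$ and $(y_j,1)$ of $\R^3$.
We get consecutive centers $x,x'$ and consecutive centers $y,y'$ with
\[
sx+t'y'=s'x'+ty \qquad\text{and}\qquad s+t'=s'+t>0.
\]
So the segments $xy'$ and $x'y$ share a point.
The triangle inequality through this point gives
\[
\|x-x'\|+\|y-y'\|\leqslant\|x-y'\|+\|x'-y\|.
\]
The left side exceeds the sum of the four radii and the right side does not, a contradiction.

\emph{Unit balls.}
Scale so that two balls meet exactly when their centers are within distance $1$.
Apply Lemma~\ref{lem:curves} to the vectors $x_{h+1}-x_h$ and $y_{j+1}-y_j$.
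We get indices $h,j$ and nonnegative coefficients, not all zero, such that
\[
u:=s(x_{h+1}-x_h)+s'(x_{h-1}-x_h)
\quad\text{and}\quad
v:=t(y_{j+1}-y_j)+t'(y_{j-1}-y_j)
\]
satisfy $u=\pm v$.
By Lemma~\ref{lem:cone}, with $z$ on the other cycle, one of $u,v$ is nonzero, so both are.
Set $x:=x_h$, $y:=y_j$, $x^*:=x+u/\|u\|$, and $y^*:=y+v/\|v\|$.

By Lemma~\ref{lem:cone}, $x^*$ is at distance less than $1$ from each of $y_{j-1},y,y_{j+1}$.
We may thus apply the lemma to these three points, with $z=x$ and with $z=x^*$.
It shows that $y^*$ is at distance less than $1$ from $x$ and from $x^*$.
Also $\|y-x\|\leqslant1$.
But the vector $2u/\|u\|$ equals $(x^*-y)+(y^*-x)$ if $u=v$, and $(x^*-y^*)+(y-x)$ if $u=-v$.
Either way its length is less than $2$, a contradiction.
\end{proof}

\clique*

\begin{proof}
Every nonempty graph $G$ in either class has a vertex $v$ with $|N[v]|\leqslant27\omega(G)$, by the usual volume argument.
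Indeed, let $v$ correspond to an object $B$ of least radius $\rho$.
Each object of $N[v]$ contains a translate of $B$ that meets $B$.
These translates lie within distance $3\rho$ of the center of $B$, and no point is in more than $\omega(G)$ of them.
So there are at most $3^3\omega(G)$ of them.

The algorithm repeats the following until no vertex is left.
It picks a vertex $v$ of minimum degree in the current graph, applies Theorem~\ref{thm:eptas} with $i=1$ and precision $\varepsilon/27$ to the complement of the subgraph induced by $N[v]$, and deletes $v$.
These calls are valid by Theorem~\ref{thm:forbidden}, and we return the largest clique found.

Let $K$ be a maximum clique of the input.
The first time a vertex $v\in K$ is picked, we have $K\subseteq N[v]$ and $|N[v]|\leqslant27|K|$.
That call finds a clique of size at least $|K|-\varepsilon|K|$.
\end{proof}

\section{Remarks and further directions}\label{sec:remarks}

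Trying every $v\in H$ in Algorithm~\ref{alg} gives a deterministic scheme in time $n^{O(i^2/\varepsilon^2)}$, which recovers the deterministic PTAS of~\cite{BBBCT}.
That paper asks for a deterministic EPTAS.
Two-point sampling~\cite{CG} provides one.

\begin{proposition}
Theorems~\ref{thm:eptas} and~\ref{thm:clique} hold with deterministic algorithms, running in time $2^{O(i^3/\varepsilon^3)}n^{O(1)}$ and $2^{O(1/\varepsilon^3)}n^{O(1)}$ respectively.
\end{proposition}

\begin{proof}
Only Theorem~\ref{thm:eptas} uses randomness.
Keep $k$ and $I$ from its proof and set $m:=4k^3$.
If $n\leqslant m$, use brute force.
Otherwise view $V(G)$ as a subset of $\mathbb Z_p$, for a prime $n\leqslant p\leqslant2n$.
For each of the $p^2$ progressions $P=\{a+jb:1\leqslant j\leqslant m\}$ with $a,b\in\mathbb Z_p$, and each $S\subseteq P\cap V(G)$, execute lines 3--5 of Algorithm~\ref{alg} on $F:=G-N(S)$.

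To see that one choice succeeds, draw $a,b$ uniformly and take $S=P\cap I$, so that $I\subseteq V(F)$.
The $m$ terms of $P$ are uniform and pairwise independent.
By Chebyshev's inequality, a vertex with $c>0$ neighbors in $I$ remains in $F$ with probability at most $p/(mc)$.
So the expected number of edges of $F$ incident to $I$ is at most $np/m\leqslant n^2/(2k^3)$.
Some pair $a,b$ meets this bound, and then $|I\cap H|\leqslant n/k$.
\end{proof}

Bonamy \emph{et al.}\ also ask whether $\iocp\leqslant1$ alone, with no lower bound on $\alpha$, allows a PTAS.
The best answer we know of is the quasi-polynomial scheme of~\cite{DP}.
The question reduces to Theorem~\ref{thm:eptas}.
The reduction measures progress by counting small subgraphs, as the branching algorithm of~\cite{PPR} does.
It uses one result of~\cite{DP}: triangle-free graphs with $\iocp\leqslant1$ are $7$-colorable.

\begin{proposition}\label{prop:general}
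\mis has a randomized EPTAS in time $2^{\tilde O(1/\varepsilon^4)}n^{O(1)}$ on all graphs $G$ with $\iocp(G)\leqslant1$.
\end{proposition}

\begin{proof}
Fix a maximum independent set $I$, of size $\alpha$.
Call a vertex set \emph{good} if it misses at most $\varepsilon\alpha$ vertices of $I$.
We list polynomially many sets of size at most $7\alpha/\varepsilon$, one of which is good with high probability.
Applying Theorem~\ref{thm:eptas} with precision $\varepsilon^2/7$ to each of them then gives an independent set of size at least $(1-2\varepsilon)\alpha$, which suffices.

Triangle-free induced subgraphs have at most $7\alpha$ vertices, so we may assume that $G$ has a triangle.
Start with $F=G$.
Let $t\geqslant1$ be the number of triangles of $F$, and for $v\in V(F)$ let $t_v$ be that of $F-N(v)$.
For each triangle $C$, the graph $F-N[C]$ is bipartite and so has at most $2\alpha$ vertices.
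Double counting gives $\sum_v t_v\leqslant2\alpha t$.
Hence $W:=\{v:t_v\geqslant\varepsilon t/2\}$ has size at most $4\alpha/\varepsilon$.
List $W$, and list $V(F)\setminus N(v)$ for every $v$ with $t_v=0$.
Stop if all $t_v$ are zero, and otherwise draw $v$ with probability proportional to $t_v$.
Stop if $v\in W$, and otherwise repeat with $F-N(v)$.
Each repetition at least halves $t$.

We show by induction on $t$ that if $I\subseteq V(F)$, a good set is listed with probability at least $1/t^2$.
This is certain if $W$ is good, or if $t_v=0$ for some $v\in I$.
Otherwise more than $\varepsilon\alpha$ vertices $v\in I$ satisfy $1\leqslant t_v<\varepsilon t/2$, and the probability is at least
\[
\sum_{v\in I\setminus W}\frac{t_v}{2\alpha t}\cdot\frac1{t_v^2}
\;\geqslant\;\varepsilon\alpha\cdot\frac1{2\alpha t}\cdot\frac2{\varepsilon t}
\;=\;\frac1{t^2}.
\]
Since $t\leqslant n^3$, it is enough to run this process $O(n^6)$ times.
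\end{proof}

The bound on $\sum_v t_v$ is specific to $\iocp\leqslant1$, which suggests a last question.

\begin{problem}
Does Proposition~\ref{prop:general} extend to graphs with $\iocp\leqslant i$, for every fixed $i$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{JACM}
M.~Bonamy, \'E.~Bonnet, N.~Bousquet, P.~Charbit, P.~Giannopoulos, E.~J. Kim, P.~Rz\k{a}\.zewski, F.~Sikora, and S.~Thomass\'e.
EPTAS and subexponential algorithm for maximum clique on disk and unit ball graphs.
\emph{J. ACM}, 68(2), article 9, 2021.

\bibitem{BBBCT}
M.~Bonamy, \'E.~Bonnet, N.~Bousquet, P.~Charbit, and S.~Thomass\'e.
EPTAS for Max Clique on disks and unit balls.
In \emph{FOCS}, 2018. arXiv:1803.01822.

\bibitem{BGKRS}
\'E.~Bonnet, P.~Giannopoulos, E.~J. Kim, P.~Rz\k{a}\.zewski, and F.~Sikora.
QPTAS and subexponential algorithm for maximum clique on disk graphs.
In \emph{SoCG}, 2018. arXiv:1712.05010.

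\bibitem{CG}
B.~Chor and O.~Goldreich.
On the power of two-point based sampling.
\emph{J. Complexity}, 5, 1989.

\bibitem{CCJ}
B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson.
Unit disk graphs.
\emph{Discrete Math.}, 86, 1990.

\bibitem{Dol}
V.~L. Dol'nikov.
Some properties of graphs of diameters.
\emph{Discrete Comput. Geom.}, 24, 2000.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and J.~Pek\'arek.
Induced odd cycle packing number, independent sets, and chromatic number.
arXiv:2001.02411.

\bibitem{Gao}
J.~Gao, P.~Gawrychowski, P.~Giannopoulos, W.~Mulzer, S.~Singh, F.~Staals, and M.~Zehavi.
Near-linear and parameterized approximations for maximum cliques in disk graphs.
In \emph{SWAT}, 2026. arXiv:2512.09899.

\bibitem{GKL}
E.~Gy\H{o}ri, A.~V. Kostochka, and T.~\L{}uczak.
Graphs without short odd cycles are nearly bipartite.
\emph{Discrete Math.}, 163, 1997.

\bibitem{HR}
S.~Har-Peled and S.~Rahul.
Two (known) results about graphs with no short odd cycles.
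arXiv:1810.01832.

\bibitem{KM}
J.~M. Keil and D.~Mondal.
The maximum clique problem in a disk graph made easy.
arXiv:2404.03751.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41, 1982.

\bibitem{Mat}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{PPR}
M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths.
In \emph{SOSA}, 2021.

\bibitem{Swa}
K.~J. Swanepoel.
A new proof of V\'azsonyi's conjecture.
\emph{J. Combin. Theory Ser. A}, 115(5):888--892, 2008. arXiv:0705.0606.

\end{thebibliography}
\end{document}
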